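\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\oF}{\overline{F}}
\newcommand{\oP}{\overline{\Phi}}
\newcommand{\oG}{\overline{G}}

\begin{document}

\title{Exact conditions for the expansion of the renewal function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be the renewal function of a distribution whose tail $\oF$ is
regularly varying with index $-\alpha$, $1<\alpha<2$. We estimate the terms in
the natural expansion of $U$ down to the order of $\oF$ itself. At each of
these orders we give a condition on the characteristic function which is
necessary and sufficient for the expansion to be valid, and we show that below
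the order of $\oF$ it is false in general. In particular we determine exactly
when Doney's formula for the third term holds, and extend it to $\alpha=3/2$.
We also treat $\alpha\geq2$, tails which are not regularly varying, and random
walks.
\end{abstract}

\section{Introduction and Results}

Let $X,X_1,X_2,\dots$ be independent non-negative random variables with
distribution $F$ and mean $m\in(0,\infty)$. Put $S_0=0$, $S_j=X_1+\dots+X_j$,
\[
U(dx)=\sum_{j\geq0}P(S_j\in dx),\qquad U(x)=U([0,x]).
\]
Let $\Phi$ be the distribution with density $\phi=\oF/m$ on $[0,\infty)$. Our
main concern is the case $\oF\in RV(-\alpha)$, $\alpha>1$, in which the tail
$\oP$ is in $RV(-\beta)$ with $\beta=\alpha-1$. For $k\geq0$ and $n\geq1$ define
\[
\oG_k(x)=(\delta_0-\Phi)^{*k}([0,x]),\quad H_k(x)=\int_0^x\oG_k(y)dy,\quad
V_n=mU-\sum_{k<n}H_k .
\]
Thus $H_0(x)=x$ and $H_1(x)=\int_0^x\oP(y)dy$. Formally $mU=\sum_kH_k$, and
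$V_n$ is the remainder after $n$ terms.

That $V_1\sim H_1$ when the variance is infinite is due to Teugels \cite{T},
Mohan \cite{M} and, in full generality, Sgibnev \cite{S}. Doney \cite{D1}
stated that $V_2(x)$ is asymptotic to a multiple of $x\oP(x)^2$ whenever
$\alpha\in(1,2)$ and $\alpha\neq3/2$, and asked about the later terms. For
$\alpha>3/2$ this cannot hold for every $F$, since in the lattice case the jumps
of $V_2$ do not tend to zero. The erratum \cite{D2} reports an error and
essentially recovers the result in two special cases. In \cite{D3} Doney
expanded the renewal mass function, and the renewal density under an
integrability condition on the characteristic function, using the terms with
$(k-1)\beta<1$.

There are also bounds for the remainder under moment conditions. Rogozin
\cite{R} assumes an absolutely continuous component. Carlsson \cite{C1,C2}
treats strongly non-lattice laws, and in \cite{C1} also laws satisfying a
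Diophantine condition. For laws with an exponential moment, Boyer \cite{B}
characterises faster than polynomial convergence against smooth test functions.
In the strongly non-lattice case our upper bounds are of the same kind as those
of \cite{C1,C2}. Our aim is to find the exact condition on $F$ at each order,
and the exact range of orders.

Write $f(\lambda)=1-Ee^{-\lambda X}$ for $\operatorname{Re}\lambda\geq0$, and
\[
\theta(x)=\inf\{t\geq1:|f(it)|\leq1/x\},\qquad\inf\emptyset=\infty .
\]
This function is non-decreasing. It tends to infinity iff $F$ is non-lattice,
that is, not concentrated on any $d\mathbb{Z}$. It is eventually infinite iff $F$
is strongly non-lattice, that is, $\liminf_{t\to\infty}|f(it)|>0$, as happens
when $F$ has an absolutely continuous component. For $\gamma>0$,
\begin{equation}\label{dio}
x^{-\gamma}\theta(x)\to\infty\iff t^{1/\gamma}|f(it)|\to\infty
\text{ as }t\to\infty,
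\end{equation}
and one side has a positive lower limit iff the other has.

\begin{theorem}\label{main}
Let $\oF\in RV(-\alpha)$ with $1<\alpha<2$. For $n\geq1$ put
\[
r_n(x)=x\oP(x)^n,\qquad c_n=\frac{\Gamma(1-\beta)^n}{\Gamma(2-n\beta)}
\quad(c_n=0\text{ if }n\beta=2).
\]

(i) As $x\to\infty$, $H_n=(c_n+o(1))r_n$ if $(n-1)\beta<2$, and $H_n=o(\oF)$ if
$(n-1)\beta>2$.

(ii) If $(n-1)\beta<2$ then
\begin{equation}\label{e1}
V_n(x)=(c_n+o(1))\,r_n(x)\iff r_n(x)\theta(x)\to\infty .
\end{equation}
If $(n-1)\beta>2$ then
\begin{equation}\label{e2}
V_n(x)=o(\oF(x))\iff\oF(x)\theta(x)\to\infty .
\end{equation}

(iii) Given a positive function $\varepsilon(x)\to0$, there is an absolutely
continuous $F$ with $\oF\in RV(-\alpha)$ such that no $V_n$ is
$O(\varepsilon\oF)$, and $V_n$ is not $O(r_n)$ for any $n$ with
$(n-1)\beta\geq2$.
\end{theorem}

\begin{remark}
Since $\theta\geq1$, the condition in (\ref{e1}) holds for every $F$ when
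$n\beta<1$. The conditions in (\ref{e1}) and (\ref{e2}) always hold for strongly
non-lattice $F$. For $n=2$ the theorem says that, for all $\alpha\in(1,2)$,
\begin{equation}\label{e3}
V_2(x)\sim B(1-\beta,1-\beta)\,x\oP(x)^2\iff x\oP(x)^2\theta(x)\to\infty .
\end{equation}
The constant is that of \cite{D1} if $\alpha\neq3/2$, and is $\pi$ if
$\alpha=3/2$.
\end{remark}

\begin{remark}\label{ex}
It is not enough for $F$ to be non-lattice. Let $F=\frac12F_0+\frac12\delta_\xi$,
where $F_0$ is the law on the positive integers with $\oF_0(j)=(j+1)^{-\alpha}$,
and $\xi>0$ is irrational. If $\xi$ is a Liouville number, the formula for $V_2$
in (\ref{e3}) fails for every $\alpha\in(3/2,2)$. If $\xi=\sqrt2$, it holds iff
$\alpha<(3+\sqrt{17})/4$.
\end{remark}

The next result includes the case $\alpha=2$, which was left open in \cite{D1}.

\begin{theorem}\label{two}
If $\oF\in RV(-\alpha)$ with $\alpha\geq2$, then
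\begin{align*}
V_2\sim2\oP H_1&\iff\oP H_1\theta\to\infty,\\
V_3\sim-3\phi H_1^2&\iff\phi H_1^2\theta\to\infty,\\
V_4=o(\oF)&\iff\oF\theta\to\infty .
\end{align*}
\end{theorem}

The formula for $V_2$ is stated in \cite{IR} for all non-lattice $F$ with finite
variance and $2\leq\alpha<3$; the Liouville example shows that a further
condition is needed. Both theorems rest on the following one, in which $\oF$
need not be regularly varying.

\begin{theorem}\label{gen}
Suppose that $EX^{1+\delta}<\infty$ for some $\delta>0$, and let $r$ be a
positive regularly varying function with $\oF=O(r)$. Then for all sufficiently
large $N$:

(i) $V_N=O(r)$ iff $\liminf_{x\to\infty}r(x)\theta(x)>0$;

(ii) if also $F((x,x+1])=o(r(x))$, then $V_N=o(r)$ iff $r(x)\theta(x)\to\infty$.
\end{theorem}

The extra hypothesis in (ii) is automatic if $\oF$ is regularly varying or if
$\oF=o(r)$.

\section{Proofs}

We use Karamata's theorem, the uniform convergence theorem and Potter's bounds
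\cite{BGT} without comment. The letters $c,C$ denote positive constants which may
change, and a hat denotes the ordinary Laplace transform. With
$\psi=1-\hat\phi=1-f/(m\lambda)$ we have $m\hat U=\lambda^{-2}(1-\psi)^{-1}$, and
\begin{equation}\label{lt}
\widehat{\oG}_k=\frac{\psi^k}{\lambda},\qquad
\hat H_k=\frac{\psi^k}{\lambda^2},\qquad
\hat V_n=\frac{m\psi^n}{\lambda f}.
\end{equation}
Note that $|\oG_k|\leq2^k$, and that $\oG_k(x)\to0$ for $k\geq1$. If $0<\delta<1$
and $EX^{1+\delta}<\infty$, then for $\operatorname{Re}\lambda\geq0$
\begin{equation}\label{basic}
|f(\lambda)|\leq\min(2,m|\lambda|),\qquad
|\psi(\lambda)|\leq\min(2,C|\lambda|^\delta).
\end{equation}

\subsection*{The terms of the expansion}

Put $h(y)=y\phi(y)$, so that $\hat h=\psi'$ and $h\sim\beta\oP$, and let
$Q_k=h*H_{k-1}$. Differentiating (\ref{lt}) gives, for $k\geq1$,
\begin{equation}\label{rec}
x\oG_k(x)=H_k(x)-k\,h*\oG_{k-1}(x),\qquad
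xH_k(x)=2\int_0^xH_k(y)dy-kQ_k(x).
\end{equation}
By the second identity, $x^{-2}\int_0^xH_k$ has derivative $-kx^{-3}Q_k(x)$. It
vanishes at infinity, so
\begin{equation}\label{sol}
H_k(x)=2kx\int_x^\infty y^{-3}Q_k(y)dy-\frac{kQ_k(x)}{x}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(i)]
If $u\in RV(a-1)$ and $v\in RV(b-1)$ are locally bounded and $a,b>0$, then
$u*v(x)\sim B(a,b)xu(x)v(x)$. We argue by induction from $H_0=r_0$, $c_0=1$.
While $(k-1)\beta<2$ we can take $a=1-\beta$ and $b=2-(k-1)\beta$, to get
\[
Q_k(x)=\left(\frac{\beta\,\Gamma(1-\beta)^k}{\Gamma(3-k\beta)}+o(1)\right)
x^2\oP(x)^k .
\]
Since $\int_x^\infty y^{-1}\oP(y)^kdy\sim\oP(x)^k/(k\beta)$, (\ref{sol}) gives
\[
\frac{H_k(x)}{r_k(x)}\to\Big(\frac2\beta-k\Big)
\frac{\beta\,\Gamma(1-\beta)^k}{\Gamma(3-k\beta)}=c_k .
\]
If $(k-1)\beta=2$, then for every $\epsilon>0$ we have
$H_{k-1}=O(x^{-1+\epsilon})$ and $Q_k=O(x^{-\beta+2\epsilon})$, whence
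\begin{equation}\label{edge}
H_k(x)=O(x^{-\alpha+2\epsilon}).
\end{equation}
If $(k-1)\beta>2$, the previous step of the induction shows that
$H_{k-1}=O(x^{-1-\epsilon})$ for some $\epsilon>0$. Also
$\int_0^\infty H_{k-1}=\lim_{\lambda\downarrow0}\lambda^{-2}\psi^{k-1}=0$, by
(\ref{basic}) with $\delta$ close to $\beta$. So by dominated convergence
\begin{equation}\label{canc}
\int_0^{x/2}h(x-y)H_{k-1}(y)dy=o(h(x)).
\end{equation}
The integral over $(x/2,x)$ is $O(x^{-1-\epsilon}\int_0^xh)=o(h(x))$. Thus
$Q_k=o(h)$, and (\ref{sol}) gives $H_k=o(\phi)$.
\end{proof}

The same induction in the first identity of (\ref{rec}) gives
$h*\oG_{k-1}=(\beta c_k+o(1))r_k$ as long as $(k-1)\beta<1$. So we recover a
result of \cite{D3}:
\begin{equation}\label{G}
\oG_k=\big((1-k\beta)c_k+o(1)\big)\oP^{\,k}\quad\text{if }(k-1)\beta<1 .
\end{equation}

When $\alpha\geq2$, $H_1$ is slowly varying and $x\oP(x)=o(H_1(x))$, and we claim
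that
\begin{equation}\label{terms2}
H_2\sim2\oP H_1,\qquad H_3\sim-3\phi H_1^2,\qquad H_k=o(\oF)\text{ for }k\geq4 .
\end{equation}
If $u,v\geq0$ are locally bounded and regularly varying with indices at most
$-1$, their integrals are slowly varying, and splitting at $x/2$ shows that
$u*v(x)\sim u(x)\int_0^xv+v(x)\int_0^xu$. As $H_2=\oP*\oP$, the first claim
follows. Next, $H_1(x/2)^2\leq\int_0^xH_2\leq H_1(x)^2$ and
$\int_0^xh=H_1-x\oP\sim H_1$. Hence $Q_3\sim(\beta+2)\oP H_1^2$, and (\ref{sol})
gives $H_3\sim(6-3(\beta+2))\oP H_1^2/x\sim-3\phi H_1^2$. For $k\geq4$ we have
inductively $H_{k-1}=O(\phi H_1^2)$, and $\int_0^\infty H_{k-1}=0$ by
(\ref{basic}) with $\delta>2/3$. So (\ref{canc}) holds, the rest of $Q_k$ is
$O(\phi H_1^3)=o(h)$, and again $H_k=o(\phi)$.

\subsection*{Necessity}

In this lemma $X$ may take both signs, with $m\in(0,\infty)$.

\begin{lemma}\label{nec}
Let $r$ be regularly varying, and let $A$ be absolutely continuous with
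$A'(x)\to1$. If $|mU(x)-A(x)|\leq\eta r(x)$ for all large $x$, then
$\limsup1/(r\theta)\leq C\eta$, where $C$ depends only on $m$ and the index of
$r$.
\end{lemma}

\begin{proof}
Suppose that $t\geq1$ and $|f(it)|\leq m/(36x)$. Let
$B=\{y\in(x,2x]:\cos ty\leq0\}$ and $j_0=\lceil3x/m\rceil$. The estimates below
are uniform in $t$. We have
\[
P(S_j\in B)\leq E(1-\cos tS_j)\leq|1-(1-f(it))^j|\leq\frac{jm}{36x}.
\]
By the strong Markov property and the strong law of large numbers,
\[
\sum_{j\geq j_0}P(S_j\in B)\leq P\Big(\inf_{j\geq j_0}S_j\leq2x\Big)\,U([-x,x])
=o(x).
\]
Hence $mU(B)\leq x/8+o(x)$. On the other hand, $B$ contains $(1+o(1))tx/(2\pi)$
disjoint intervals $(a,a+\pi/t]$. Each has $mU$-measure at least
$(1+o(1))\pi/t-2\eta r^*$, where $r^*=\sup_{[x,2x]}r$. Comparing the two
estimates gives $\eta r^*t\geq3\pi/8+o(1)$. So $1/\theta(36x/m)\leq\eta r^*$ for
large $x$, and the result follows.
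\end{proof}

Taking $A=\sum_{k<N}H_k$ proves the ``only if'' statements in Theorem \ref{gen}.

\subsection*{Sufficiency}

Assume the hypotheses of Theorem \ref{gen}, with $\delta<1$. Replacing the
restriction $t\geq1$ in the definition of $\theta$ by $t\geq t_0>0$ does not change
$\theta(x)$ for large $x$ if $F$ is non-lattice. If $F$ is lattice, both versions
are bounded above and below. So the theorem is invariant under scaling of $X$,
and by (\ref{basic}) we may assume that
\begin{equation}\label{norm}
|f(\lambda)|\geq m|\lambda|/2\quad\text{for }|\lambda|\leq2,\
\operatorname{Re}\lambda\geq0 .
\end{equation}
We may also assume that $r$ and $1/r$ are locally bounded on $[0,\infty)$. Fix an
integer $s\geq1$ such that
\begin{equation}\label{pot}
r(y)\leq Cr(x)\max(x/y,y/x)^s\quad\text{for }x,y\geq1,
\end{equation}
and put $p=2s$.

The first lemma says that the frequencies at which $f$ is small are sparse. That
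they form an approximate lattice was observed, for laws with an exponential
moment, in \cite{B}.

\begin{lemma}\label{count}
For $y>0$ and $T\geq1$, the set $\mathcal E=\{t\in[1,T]:|f(it)|\leq1/(4y)\}$
satisfies
\[
\int_{\mathcal E}\frac{dt}{t}\leq\frac{4}{my\theta(y)}
\log\Big(1+\frac{T}{\theta(y)}\Big).
\]
\end{lemma}

\begin{proof}
Write $\theta=\theta(y)$. As $\mathcal E\subset[\theta,\infty)$, we may suppose
$\theta<\infty$. Apply the identity $1-ab=(1-a)+(1-b)-(1-a)(1-b)$ to
$a=e^{-itX}$, $b=e^{it'X}$. Since $E|1-e^{-itX}|^2\leq2|f(it)|$, the
Cauchy--Schwarz inequality gives
\[
|f(i(t-t'))|^{1/2}\leq|f(it)|^{1/2}+|f(it')|^{1/2}.
\]
So if $t,t'\in\mathcal E$ and $0\leq t-t'<\theta$, then $|f(i(t-t'))|\leq1/y$. The
definition of $\theta$ forces $t-t'<1$, and then (\ref{norm}) gives
$t-t'\leq2/(my)$. Thus $\mathcal E\cap[j\theta,(j+1)\theta)$ contributes at most
$2/(myj\theta)$. Now sum over $1\leq j\leq T/\theta$.
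\end{proof}

A direct Fourier estimate of $V_N$ would lose a logarithm at the order of $\oF$.
We avoid this by first differentiating the transform, a device used for renewal
sequences in \cite{D3}. For $n\geq0$ and $b=0,1,2$, let $Z_{n,b}$ be the
right-continuous function, zero on $(-\infty,0)$, with
\[
\hat Z_{n,b}=\psi^n\lambda^{b-3}f^{-b}.
\]
For $n=0$ these functions are $x^2/2$, $\int_0^xU(y)dy$ and $U^{*2}([0,x])$, and
$Z_{n,b}=(\delta_0-\Phi)^{*n}*Z_{0,b}$. Since
$\psi'=f/(m\lambda^2)-f'/(m\lambda)$, differentiating $\hat V_N$ gives
\begin{equation}\label{id}
xV_N(x)=mZ_{N,1}(x)-NZ_{N-1,0}(x)+\int_{[0,x]}J(x-y)\,yF(dy),
\end{equation}
where $J=mZ_{N,2}+NZ_{N-1,1}$.

\begin{lemma}\label{key}
Suppose that $\ell_0=\limsup1/(r\theta)$ is finite and $(n-p)\delta\geq p+3$. Then
for $b=0,1,2$
\[
\limsup_{x\to\infty}\frac{|Z_{n,b}(x)|}{xr(x)}\leq C\ell_0 .
\]
\end{lemma}

\begin{proof}
Write $Z=Z_{n,b}$. Fix $\ell>\ell_0$, and choose $y_0\geq1$ with
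$1/\theta(y)\leq\ell r(y)$ for $y\geq y_0$. Constants $C$ will not depend on
$\ell$, but $O$-terms may. For $x\geq1$ put
\[
T=\max\{1,1/(\ell r(x))\},\qquad\lambda=x^{-1}+it .
\]

\emph{Step 1: smoothing.} For $b\leq1$, $Z$ is absolutely continuous and
$|Z'(y)|\leq C(1+y)$. For $b=2$, the identity
$\psi^n=1-(1-\psi)\sum_{k<n}\psi^k$ gives $Z=Z_{0,2}-m^{-1}\sum_{k<n}Z_{k,1}$,
and $Z_{0,2}$ is non-decreasing. So in all cases $dZ(y)\geq-C(1+y)dy$ and
$|Z(y)|\leq C(1+y)^2$ on $[0,\infty)$. It follows that if $W(y)=e^{-y/x}Z(y)$,
then $y\mapsto W(y)+Cxy$ is non-decreasing on $\mathbb R$.

We use band-limited majorants, in the manner of Beurling and Selberg. Let $\rho$ be
a Schwartz probability density, positive on $[0,1]$, whose Fourier transform is
supported in $[-1,1]$. The numbers
$a_j=\sup_{j\leq y\leq j+1}|\int_{-\infty}^y\rho-\mathbf 1_{\{y\geq0\}}|$ decay
faster than any power of $|j|$. Put $w(y)=C\sum_{j\in\mathbb Z}a_j\rho(y-j)$ and
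$\rho_\pm=\rho\pm w'$. For large $C$,
\[
\int_{-\infty}^y\rho_-\leq\mathbf 1_{\{y\geq0\}}\leq\int_{-\infty}^y\rho_+ ,
\]
and the Fourier transforms $\kappa_\pm$ of $\rho_\pm$ are smooth and supported in
$[-1,1]$. Hence a non-decreasing right-continuous function of polynomial growth
lies between its convolutions with $T\rho_-(T\cdot)$ and $T\rho_+(T\cdot)$.
Applying this to $W(y)+Cxy$ at $y=x$, and using Fourier inversion, we get
\begin{equation}\label{sm}
|Z(x)|\leq C\max_\pm\Big|\int_{-T}^Te^{itx}\hat Z(\lambda)\kappa_\pm(t/T)dt\Big|
+\frac{Cx}{T}.
\end{equation}
The last term is at most $C\ell xr(x)$.

\emph{Step 2: integration by parts.} Let $\mu_j=E(X^je^{-X/x})$ and
$M=x^{-p}\mu_p$. Then $M\leq p\int_0^\infty u^{p-1}e^{-u}\oF(xu)du$. Since
$\oF(xu)$ is bounded both by $Cr(x)\max(u,1/u)^s$ and by $C(xu)^{-1-\delta}$,
\begin{equation}\label{M}
M\leq C\min\{r(x),x^{-1-\delta}\}.
\end{equation}
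Write $f=f(\lambda)$ and $\Delta=|f|^{-1}+(\mu_p/|f|)^{1/p}$. Then
$\mu_1\leq m|f|\Delta$ and $\mu_p\leq|f|\Delta^p$, so by H\"older's inequality
\[
|f^{(j)}(\lambda)|\leq\mu_j\leq\mu_1^{\frac{p-j}{p-1}}\mu_p^{\frac{j-1}{p-1}}
\leq C|f|\Delta^j,\qquad1\leq j\leq p .
\]
By (\ref{basic}), also $1/|\lambda|\leq m\Delta$ and $1/T\leq2\Delta$. Therefore,
for $0\leq j\leq p$, the $j$th derivatives in $t$ of
\[
f^{-b},\qquad\lambda^{b-3},\qquad\psi^n,\qquad\kappa_\pm(t/T)
\]
are bounded by $C\Delta^j$ times $|f|^{-b}$, $|\lambda|^{b-3}$, $|\psi|^{n-p}$
and $1$ respectively. Moreover
$|\lambda|^{b-3}|f|^{-b}\leq C|\lambda|^{-1}|f|^{-2}$. Integrating by parts $p$
times, we see that the integral in (\ref{sm}) is bounded by
\begin{equation}\label{int}
C\int_0^T\frac{|\psi|^{n-p}}{|\lambda||f|^2}
\left(\frac1{(x|f|)^p}+\frac M{|f|}\right)dt .
\end{equation}
For $t\leq1$, (\ref{basic}), (\ref{norm}) and the condition on $n$ show that the
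integrand is $O(x^{-p}+M)=O(r(x))$. This completes the estimate if $T=1$.

\emph{Step 3: high frequencies.} Suppose that $T=1/(\ell r(x))>1$. We have
$|f(\lambda)|\geq1-Ee^{-X/x}\geq c/x$, and hence
$|f(it)|\leq|f(\lambda)|+m/x\leq C_1|f(\lambda)|$. Split $[1,T]$ into the sets
where $1/(2y)<|f(\lambda)|\leq1/y$, with $y=2^j$ and $1/2\leq y\leq x/c$. Put
$\theta_y=\theta(y/(4C_1))$. By Lemma \ref{count}, the part of (\ref{int}) with
$t\geq1$ is at most
\[
C\sum_y\big(y^2(y/x)^p+My^3\big)\frac{\log(1+T/\theta_y)}{y\theta_y}
\leq C\sum_y\frac{Ty(y/x)^p}{\theta_y^2}
+CM\log(1+T)\sum_y\frac{y^2}{\theta_y}.
\]

In the first sum on the right, the terms with $y<4C_1y_0$ contribute
$O(Tx^{-p})=O(x^{-s})=O(r(x))$. For the others, (\ref{pot}) gives
$1/\theta_y\leq C\ell r(x)(x/y)^s$. As $p=2s$, they contribute at most
$C\ell r(x)\sum_yy\leq C\ell xr(x)$.

In the second sum there are $O(\log x)$ terms. For any $\epsilon>0$, each is
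$O(y^2r(y))=O(x^\epsilon(1+x^2r(x)))$. Since $\log(1+T)=O(\log x)$, (\ref{M})
shows that the whole contribution is
\[
O\big(x^{2\epsilon}M(1+x^2r(x))\big)
=O\big((x^{2\epsilon}+x^{1-\delta+2\epsilon})r(x)\big),
\]
which is $o(xr(x))$ if $2\epsilon<\delta$. Thus $|Z(x)|\leq(C\ell+o(1))xr(x)$, and
we let $\ell\downarrow\ell_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Only sufficiency remains. Suppose that $\ell_0<\infty$ and
$(N-1-p)\delta\geq p+3$. By Lemma \ref{key}, the first two terms on the right of
(\ref{id}), and the integral over $[0,x/2]$, are at most $(C\ell_0+o(1))xr(x)$ in
modulus. Let $R(x)$ be the integral over $(x/2,x]$.

If the index of $r$ is at least $-1$, then for $\epsilon<\delta$
\[
|R(x)|\leq x\oF(x/2)\sup_{z\leq x}|J(z)|=O(x^{-\delta+\epsilon}xr(x))=o(xr(x)).
\]
If the index is less than $-1$, then $J$ is bounded and $J(z)\to0$. For any fixed
$K$,
\[
|R(x)|\leq x\,F((x-K,x])\sup_z|J(z)|+x\oF(x/2)\sup_{z\geq K}|J(z)| .
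\]
This is $O(xr(x))$. If $F((x,x+1])=o(r(x))$, letting $x\to\infty$ and then
$K\to\infty$ shows that $R(x)=o(xr(x))$. This proves (i), and also (ii), where
$\ell_0=0$.
\end{proof}

\subsection*{The remaining assertions}

\begin{proof}[Proof of Theorem \ref{main}(ii) and Theorem \ref{two}]
For $N>n$ we have $V_n=H_n+\dots+H_{N-1}+V_N$. If $1<\alpha<2$ and
$(n-1)\beta<2$, the index $1-n\beta$ of $r_n$ exceeds $-\alpha$. So
$\oF=o(r_n)$, and by part (i) and (\ref{edge}), $H_k=o(r_n)$ for all $k>n$. Thus
$V_n=(c_n+o(1))r_n+V_N$, and (\ref{e1}) is Theorem \ref{gen}(ii) with $r=r_n$. If
$(n-1)\beta>2$, then $V_n=V_N+o(\oF)$, and we take $r=\oF$. Theorem \ref{two}
follows in the same way from (\ref{terms2}), with $r=\oP H_1$, $\phi H_1^2$ and
$\oF$ in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
We may suppose that $\varepsilon(x)$ is eventually non-increasing and at least
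$1/\log x$. Take an absolutely continuous $F_1$ with $F_1([0,1])>0$ and
$\oF_1(x)\sim x^{-\alpha}/\log x$. Choose $x_1$ large, and then
$x_{j+1}>x_j+1$ with $\oF_1(x_{j+1})\leq\oF_1(x_j)/2$. Put
$b_j=\varepsilon(x_j)^{1/2}\oF_1(x_j)$. Form $F$ by moving, for each $j$, mass
$b_j$ from $[0,1]$ and spreading it uniformly over $[x_j,x_j+b_j/j]$. Then
$\oF\sim\oF_1$.

Across the $j$th interval $U$ increases by at least $b_j$, while $\sum_{k<n}H_k$
changes by at most $2^nb_j/j$. So $|V_n|\geq(m/2+o(1))b_j$ at one of its
endpoints, and $V_n$ is not $O(\varepsilon\oF)$. Finally, if $(n-1)\beta\geq2$
then $r_n/\oF=O(x^2\oP^{\,n-1})=O(1/\log x)$, so $V_n$ is not $O(r_n)$.
\end{proof}

\begin{proof}[Proof of Remark \ref{ex}]
Let $\|\cdot\|$ denote distance to the nearest integer. For integer $l$ we have
$|f(2\pi il)|\leq\pi\|l\xi\|$. So if $\xi$ is a Liouville number, (\ref{dio}) shows
that $r\theta\not\to\infty$ for every $r$ of negative index, whatever the value of
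$\alpha$.

Now let $1<\alpha<2$. Write $t=2\pi l+v$ with $|v|\leq\pi$, and take
$u\in[-\pi,\pi]$ with $u\equiv2\pi l\xi\pmod{2\pi}$. If $f_0$ and $m_0$ refer to
$F_0$, then
\[
2f(it)=f_0(iv)+1-e^{-i(u+\xi v)},
\]
where $f_0(iv)=im_0v+O(|v|^\alpha)$ and
$\operatorname{Re}f_0(iv)\geq c|v|^\alpha$. The choice $v=-u/(m_0+\xi)$ gives
$|f(it)|\leq C|u|^\alpha$. Conversely, $|f(it)|\geq c|u|^\alpha$ for all $v$: if
$|v|\geq|u|/(\pi(m_0+\xi))$ take real parts, and otherwise use
$2|f(it)|\geq|1-e^{-iu}|-(m_0+\xi)|v|\geq|u|/\pi$.

Since $0<\liminf l\|l\sqrt2\|<\infty$, for $\xi=\sqrt2$ we get
$0<\liminf t^\alpha|f(it)|<\infty$. Hence
$0<\liminf x^{-1/\alpha}\theta(x)<\infty$, and the condition in (\ref{e3}) holds
iff $3-2\alpha+1/\alpha>0$, that is, iff $\alpha<(3+\sqrt{17})/4$.
\end{proof}

\section{The Random walk case}

Now let $X$ take both signs, with $m\in(0,\infty)$ and $\oF\in RV(-\alpha)$,
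$1<\alpha<2$. Keep the definitions of $U(x)=U([0,x])$, $f(it)$, $\theta$ and
$r_n$, with $\oP(x)=m^{-1}\int_x^\infty\oF$. As in \cite{S} and \cite{D1} we pass
to the renewal process of strict ascending ladder heights, whose associated
quantities carry the mark $\uparrow$. Let $I=-\inf_{j\geq0}S_j$, which is finite.
The Wiener--Hopf factorisation and duality \cite[Chapters XII, XVIII]{F} give
\begin{equation}\label{wh}
mU(x)=m^\uparrow E\,U^\uparrow([I,x+I]),\qquad
\oF{}^\uparrow(x)=\frac{m^\uparrow}{m}E\,\oF(x+I).
\end{equation}
They also give $c|f^\uparrow(it)|\leq|f(it)|\leq2|f^\uparrow(it)|$, because the
descending ladder height is defective. Hence $\oP{}^\uparrow\sim\oP$ and
$\theta^\uparrow(cx)\leq\theta(x)\leq\theta^\uparrow(Cx)$.

Put $K_n=0$ if $n\beta<1$, put $K_n=EV_n^\uparrow(I-)$ if $n\beta\geq1$, and define
\[
\tilde V_n(x)=mU(x)-\sum_{k<n}E\big(H_k^\uparrow(x+I)-H_k^\uparrow(I)\big)+K_n .
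\]

\begin{theorem}
If $n\beta=1$, assume that $E(X^-)^{1+\delta}<\infty$ for some $\delta>0$. Then
$K_n$ is finite, and Theorem \ref{main}(ii) holds with $\tilde V_n$ in place of
$V_n$.
\end{theorem}

\begin{proof}
Theorem \ref{gen}(i) with $r\equiv1$, together with Theorem \ref{main}(i) and
(\ref{edge}), gives
\begin{equation}\label{bd}
V_n^\uparrow=\sum_{n\leq k\leq1/\beta}H_k^\uparrow+O(1).
\end{equation}
So $V_n^\uparrow$ is bounded if $n\beta>1$. If $n\beta=1$ it is $O(1+x^\delta)$, and
$EI^\delta<\infty$ by the theorem of Kiefer and Wolfowitz \cite{KW}. Thus $K_n$ is
finite.

Let $r$ be $r_n$ or $\oF$, as appropriate. The necessity of $r\theta\to\infty$
follows from Lemma \ref{nec}, taking $A=mU-\tilde V_n+c_nr_n$ for (\ref{e1}) and
$A=mU-\tilde V_n$ for (\ref{e2}). Conversely, if $r\theta\to\infty$ then
$r\theta^\uparrow\to\infty$, so Theorem \ref{main}(ii) applies to $V_n^\uparrow$.
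By (\ref{wh}),
\[
\tilde V_n(x)=E\big(V_n^\uparrow(x+I)-V_n^\uparrow(I-)\big)+K_n,
\]
and it suffices to justify dominated convergence after division by $r(x)$. If
$n\beta\geq1$, then $\tilde V_n(x)=EV_n^\uparrow(x+I)$. Here
$|V_n^\uparrow(x+I)|$ is at most $Cr(x)$ when $n\beta>1$, and at most
$Cr(x)(1+I)^\delta$ when $n\beta=1$. If $n\beta<1$, then (\ref{bd}) and (\ref{G})
give
\[
|V_n^\uparrow(x+I)-V_n^\uparrow(I-)|\leq C+C\int_0^x\oP(y)^ndy\leq Cr_n(x)
\]
for large $x$.
\end{proof}

\section{Concluding remarks}

\emph{Light tails.} Theorem \ref{gen} also gives the exact condition for a
polynomial rate in the classical setting. If $\gamma>0$ and
$EX^{\gamma+2}<\infty$ in the renewal case, then
\[
U(x)=\frac xm+\frac{EX^2}{2m^2}+O(x^{-\gamma})\iff
\liminf_{t\to\infty}t^{1/\gamma}|f(it)|>0 .
\]
Indeed $H_1=EX^2/(2m)+o(x^{-\gamma})$, while $H_2=\oP*\oP$ and
$H_{k+1}=H_k-\phi*H_k$ show that $H_k=O(x^{-\gamma-1})$ for $k\geq2$.

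\emph{Lattice laws.} For these, (\ref{e1}) fails as soon as $n\beta>1$, but the
expansion can be repaired. Let $X\geq0$ be integer-valued with span $1$, and let
$1<\alpha<2$. Define $H_k^\circ$ like $H_k$, with $\Phi$ replaced by the law having
mass $\phi(j)$ at $j=0,1,\dots$. The proof of Theorem \ref{main}(i) applies with
$Q_k(x)=\sum_{j\leq x}j\phi(j)H_{k-1}^\circ(x-j)$. The only new point is in
(\ref{canc}): $H^\circ_{k-1}$ is linear between integers, so its sum over any
translate of $\mathbb Z$ equals its integral. Generating functions give
\[
mU(j)-\sum_{k<n}H_k^\circ(j+1)=\sum_{i=0}^jw_iH_n^\circ(j+1-i),\qquad
\sum_iw_iz^i=\Big(\sum_i\phi(i)z^i\Big)^{-1}.
\]
Here $\sum w_i=1$, and $w_i\sim-\phi(i)$ by \cite[Theorem 1]{CNW}. Splitting the sum
at $j/2$ and using dominated convergence, we find that it is $(c_n+o(1))r_n(j)$ if
$(n-1)\beta<2$. If $(n-1)\beta>2$ it is $o(\oF(j))$, because then
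$\sum_lH_n^\circ(l)=0$. No further condition is needed.

\emph{What is not settled.} If $n\beta=2$ then $c_n=0$, so (\ref{e1}) gives only
the bound $o(r_n)$ for that one remainder; this never affects $V_2$ when
$\alpha<2$. By Theorem \ref{main}(iii), an expansion to orders smaller than $\oF$
requires local smoothness of the tail, and we have not characterised the laws for
which one exists.

\end{document}
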